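# Uniform semimodular lattices for valuated matroids with arbitrary values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirai proved that complete simple integer-valued valuated matroids are equivalent to uniform semimodular lattices. We remove the integrality assumption. For real values, the corresponding objects are the real-graded semimodular lattices whose ascending operators are automorphisms. No atoms, scalar action, finite generation or finite rank are assumed. For an arbitrary ordered value group we prove a semilattice version. It needs an axiom on rays exactly when the group has uncountable cofinality. Finally, the partial order of a real tropical linear space alone determines its complete simple valuated matroid, up to equivalence and one scale factor per connected component.

## 1. Introduction

### Previous results

Hirai [H] calls a semimodular lattice with intervals of finite length *uniform* if $x\mapsto\bigvee\{y: y\text{ covers }x\}$ is an automorphism. He proves that these lattices are exactly the sets of integer points of tropical linear spaces of integer-valued valuated matroids. The ground set is recovered as a space of ends, and it is the Dress–Terhalle completion [DT] of the original ground set. Both the axiom and the proof depend on covering relations, and a real tropical linear space has none.

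Two recent papers give other descriptions of valuated matroids without assuming integrality.

- Jun and Tolliver [JT] identify projective equivalence classes of finite simple valuated matroids with finitely generated, atomic, semimodular, strongly torsion-free $\mathbb R_{\max}$-modules. They note that any ordered value group may be used, and they extend the correspondence to infinite matroids, including infinite rank. Here the scalar action is part of the data, and the ground set is supplied by the atoms.
- Koulman and Lorscheid [KL] characterize matroids over perfect tracts $T$ by lattices of linear subspaces of a given coordinate space $T^E$.

We give a characterization of Hirai's kind, in which the ground set and the scalar action are both constructed. We also prove a uniqueness theorem that needs only an isomorphism of posets, rather than one of modules.

### Valuated matroids

Let $\Lambda\ne0$ be a totally ordered abelian group. A *$\Lambda$-valuated matroid* [DW] of rank $n\ge1$ on an arbitrary set $E$ is a map $\omega\not\equiv-\infty$ from the $n$-subsets of $E$ to $\Lambda\cup\{-\infty\}$ satisfying the following axiom. Sets of finite value are called *bases*.

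**(EXC)** For bases $B,B'$ and $e\in B\setminus B'$, there is $g\in B'\setminus B$ with
$$\omega(B)+\omega(B')\le\omega(B-e+g)+\omega(B'-g+e).$$

We put $\omega(X)=-\infty$ if $|X|\ne n$, and we assume that every element lies in a base. We call $\omega$ *simple* if any two elements lie in a common base. Write
$$c(B)=\sum_{e\in B}c(e),\qquad(\omega+c)(B)=\omega(B)+c(B),\qquad h(c)=\sup_B(\omega+c)(B).$$
Two valuated matroids are *equivalent* if they differ by relabelling, adding a vector $c\in\Lambda^E$, and adding a constant.

The *tropical linear space* of $\omega$ is
$$\mathcal T(\omega)=\{x\in\Lambda^E:\text{every }e\text{ lies in a base maximizing }\omega+x\}.$$
For $\Lambda=\mathbb R$ we also put
$$\widehat{\mathcal T}(\omega)=\{x\in\mathbb R^E:\ \sup_{B\ni e}(\omega+x)(B)=h(x)<\infty\text{ for every }e\}.$$
Both sets are ordered coordinatewise. They coincide when $E$ is finite.

Fix $o\in\mathcal T(\omega)$. For $t\ge0$, write $e\sim_t f$ if $e=f$, or if $(\omega+o)(B)\le h(o)-t$ for all bases $B$ containing $e$ and $f$. For simple $\omega$ these relations define a Hausdorff uniform structure on $E$, independent of $o$ (see §5). For $\Lambda\subseteq\mathbb R$ it is that of the Dress–Terhalle metric. We call $\omega$ *complete* if every Cauchy net converges. Finite simple valuated matroids are complete.

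### The axioms

Let $L$ be a join-semilattice with at least two elements, and let $r:L\to\Lambda$ be a strictly increasing *height function*. Put
$$d(x,z)=r(x\vee z)-r(x),\qquad Z_t(x)=\{y\ge x:r(y)\le r(x)+t\}.$$
We call $(L,r)$ *uniform semimodular* if it satisfies three conditions.

- **(G)** If $x\le y$, then $r$ takes on $[x,y]$ every value between $r(x)$ and $r(y)$.
- **(S)** If $x\le y$, then $d(y,z)\le d(x,z)$ for all $z$.
- **(U)** For every $t>0$, the join $\sigma_t(x)=\bigvee Z_t(x)$ exists for all $x$, and $\sigma_t$ is an order automorphism of $L$.

In a lattice, (S) is equivalent to $r(x)+r(y)\ge r(x\wedge y)+r(x\vee y)$. We do not assume that $\sigma_t$ preserves height differences. An *isomorphism* of such pairs is an order isomorphism preserving $r$ up to an additive constant.

We consider two further conditions.

- **(C)** $L$ is *continuous*: $\Lambda=\mathbb R$, and $r$ maps every maximal chain of every interval $[x,y]$ onto $[r(x),r(y)]$.
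- **(F)** $L$ has *finite type*: each $\sigma_t(x)$ is the join of a finite subset of $Z_t(x)$.

Condition (C) is the usual notion of a real grading; see [FW]. It forces $L$ to be a conditionally complete lattice (Lemma 3.2).

A *Busemann function* is an order-preserving map $b:L\to\Lambda$ with two properties. First, $b(\sigma_tx)=b(x)+t$. Second, for all $x$ and $t\ge0$, the set $\{y\ge x:b(y)\ge b(x)+t\}$ has a least element $b_x^t$, and $r(b_x^t)=r(x)+t$. An *end* is a Busemann function up to an additive constant. The chains $(b_x^t)_{t\ge0}$ play the role of Hirai's rays. The *ray axiom* is:

- **(R)** If $x\le y$ and $[x,y]$ is totally ordered, then $y=b_x^t$ for some $b$ and $t$.

### New results

**Theorem A.** The assignment $\omega\mapsto(\widehat{\mathcal T}(\omega),h)$ is a bijection from equivalence classes of complete simple real valuated matroids to isomorphism classes of continuous uniform semimodular lattices.

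The inverse is as follows. There is an integer $n\ge1$ with $r(\sigma_tx)=r(x)+nt$. The ground set is the set of ends, and for an $n$-set $B$ of ends, with representatives fixed,
$$\omega(B)=\inf_{x\in L}\Big(r(x)-\sum_{b\in B}b(x)\Big).\tag{1}$$
Starting from a simple $\omega$ that is not complete, this construction returns its completion.

**Theorem B.** Let $\Lambda$ be any nonzero totally ordered abelian group.

1. The assignment $\omega\mapsto(\mathcal T(\omega),h)$ is a bijection from equivalence classes of complete simple $\Lambda$-valuated matroids to isomorphism classes of uniform semimodular semilattices of finite type satisfying (R). The inverse and the completion are as in Theorem A.
2. If $\Lambda$ has a countable cofinal subset, then (R) follows from the other axioms.
3. Otherwise there is a uniform semimodular lattice of finite type with no ends at all.

Part 2 covers all subgroups of $\mathbb R$ and all countable groups.

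For $\Lambda=\mathbb Z$, intervals have finite length, so (F) is automatic and $L$ is a lattice. Moreover, (U) follows from its case $t=1$, by the first step in the proof of Lemma 3.1. Thus Hirai's correspondence is the case $\Lambda=\mathbb Z$ of Theorem B.

Over $\mathbb Z$ the order determines the height function. The next theorem says exactly what is lost over $\mathbb R$ when the height function is forgotten.

**Theorem C.** Let $\omega,\omega'$ be complete simple real valuated matroids. Write $\omega=\omega_1\oplus\dots\oplus\omega_m$ along the connected components of its underlying matroid. Then $\widehat{\mathcal T}(\omega)$ and $\widehat{\mathcal T}(\omega')$ are isomorphic as posets if and only if $\omega'$ is equivalent to $\lambda_1\omega_1\oplus\dots\oplus\lambda_m\omega_m$ for some $\lambda_i>0$.

Suppose also that $m=1$ and that two of the finite cross-ratios
$$\omega(K+e+f)+\omega(K+e'+f')-\omega(K+e+f')-\omega(K+e'+f)$$
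have irrational quotient. Then every poset isomorphism has the form $x\mapsto\lambda x+c$, after relabelling coordinates.

**Credit.** Ascending operators and coordinates indexed by ends are Hirai's ideas. Lemma 2.1 is a form of Murota's conjugacy between M-concave and L-convex functions [M]. Lemma 3.1(c) is the usual Frattini–Nakayama argument. Proposition 3.6 adapts Busemann's limit construction from metric geometry. The example in §6 is in the spirit of Henkin's empty inverse limits [He].

**Conventions.** We prove Theorems A and B together, calling them *case C* and *case F*. In case F, a supremum is always meant to be attained. An infimum $-\infty$ means that the set is unbounded below. We write $t^+=\max(t,0)$.

## 2. From valuated matroids to semilattices

Fix $\omega$. Let $L=\widehat{\mathcal T}(\omega)$ in case C and $L=\mathcal T(\omega)$ in case F, with $r=h$. Let $D$ be the set of $c\in(\Lambda\cup\{-\infty\})^E$ for which $h(c)$ exists and is finite. Vectors defined on a subset of $E$ are extended by $-\infty$.

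**Lemma 2.1.** If $a,p,q\in D$ and $a\le p,q$, then every base $B'$ satisfies
$$(\omega+\max(p,q))(B')\le h(p)+h(q)-h(a).$$

*Proof.* Take a base $B$ with $a(B)>-\infty$. Put $S=B\cup B'$ and $h_S(c)=h(c|_S)$. It suffices to show
$$h_S(\min(p,q))+h_S(\max(p,q))\le h_S(p)+h_S(q)$$
and then take the supremum over $B$.

By telescoping over the coordinates in $S$, we may assume that $p$ and $q$ arise from $u=\min(p,q)$ by raising single coordinates $e$ and $f\ne e$, respectively. Let $A,A'$ attain $h_S(u)$ and $h_S(\max(p,q))$.

If $e\in A'\setminus A$, let $A_1=A+e-g$ and $A_2=A'-e+g$ be given by (EXC). Otherwise let $A_1=A$ and $A_2=A'$. The sum of the $\omega$-values does not decrease, and the multiset union is unchanged. Also, $e\in A'$ implies $e\in A_1$, and $f\in A'$ implies $f\in A_2$. So the left side is at most $(\omega+p)(A_1)+(\omega+q)(A_2)$. ∎

**Lemma 2.2.** The set $D$ is closed under $\max$, and $h$ is strictly increasing on $L$. For each $c\in D$ there is a least element $\operatorname{cl}(c)$ of $L$ above $c$, and $h(\operatorname{cl}c)=h(c)$. For a base $B$ and $c\in\Lambda^B$,
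$$\operatorname{cl}(c)(e)=\min_{f\in B}\big(c(f)+\omega(B)-\omega(B-f+e)\big).\tag{2}$$

*Proof.* Lemma 2.1 shows that $\max(p,q)\in D$ in case C. It shows the same in case F when $h(p)=h(a)$, because a maximizer for $q$ then attains the bound.

Given $c,c'\in D$, let $a,a'$ be their restrictions to bases of finite value, chosen to be maximizers in case F. The vector $\max(a,a')$ has finite support, so it lies in $D$. Applying the observation to $(a,c,\max(a,a'))$ and then to $(a',c',\max(c,a'))$ gives $\max(c,c')\in D$.

In particular, raising finitely many coordinates of $c$ keeps it in $D$. Indeed, if $w$ has finite support, then $\max(c,w)=\max(c,\max(a,w))$.

Put $m_e(c)=\sup_{B\ni e}(\omega(B)+c(B-e))$. Some term is finite, since $e$ can be exchanged into a base of finite value. Raising $c(e)$ sufficiently shows that $m_e(c)$ exists and is finite. Define
$$\operatorname{cl}(c)(e)=h(c)-m_e(c)\ge c(e).$$
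Raising only the coordinate $e$ leaves $h$ unchanged exactly as long as the new value is at most $\operatorname{cl}(c)(e)$. By Lemma 2.1, finitely many such raises together also leave $h$ unchanged. Since bases are finite, $\operatorname{cl}(c)\in D$ and $h(\operatorname{cl}c)=h(c)$.

Thus $\operatorname{cl}(c)$ is the largest vector above $c$ with the same value of $h$. By definition, $L$ is the set of fixed points of $\operatorname{cl}$. Hence $\operatorname{cl}(c)\in L$, and $h$ is strictly increasing on $L$.

If $c\le x\in L$, Lemma 2.1 gives $h(\max(\operatorname{cl}c,x))=h(x)$, so $\operatorname{cl}(c)\le x$. Formula (2) is the definition of $\operatorname{cl}$ for a vector supported on $B$. ∎

**Proposition 2.3.** The pair $(L,h)$ is uniform semimodular, with $\sigma_t(x)=x+t\mathbf 1$. It satisfies (C) in case C, and (F) and (R) in case F. The coordinates $x\mapsto x(e)$ are Busemann functions, and (1) holds for them.

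*Proof.* Joins are given by $x\vee y=\operatorname{cl}\max(x,y)$. For $x\le y$, Lemma 2.1 applied to $(x,y,\max(x,z))$ gives (S).

The element $e_x^t=\operatorname{cl}(x+t\mathbf 1_e)$ has height $r(x)+t$. It is the least $y\ge x$ with $y(e)\ge x(e)+t$. Consequently
$$0\le y(e)-x(e)\le r(y)-r(x)\qquad(x\le y).\tag{3}$$
So $x+t\mathbf 1$ is an upper bound of $Z_t(x)$. It is the least one, because $Z_t(x)$ contains every $e_x^t$. This proves (U) and shows that the coordinates are Busemann functions.

*Case F.* Let $x\le y$, and let $B$ maximize $\omega+y$. Comparing heights gives $y=\operatorname{cl}(y|_B)$, and therefore
$$y=\bigvee_{e\in B}e_x^{\,y(e)-x(e)}.$$
This proves (F) and (R). Raising the coordinates in $B$ one at a time, taking closures, passes through every intermediate height. This proves (G).

*Case C.* Let $K$ be a nonempty chain in $[x,y]$. The closure of its coordinatewise supremum is its join. This join has height $\sup r(K)$, because bases are finite. By (3), the coordinatewise infimum of $K$ is a uniform limit of elements of $K$. It therefore belongs to $L$ and has height $\inf r(K)$.

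Suppose a maximal chain $K$ of $[x,y]$ misses an intermediate height $s$. Let $u$ be the join of its part below height $s$, and $v$ the meet of its part above. Then $u,v\in K$ and $u<v$, and by maximality nothing lies strictly between them. But if $u(e)<v(e)$, then $e_u^t$ lies strictly between them for small $t>0$. This contradiction proves (C), and hence (G).

*Formula (1).* We always have $\omega(B)\le r(x)-x(B)$. For a base $B$, equality holds at $x=\operatorname{cl}(\mathbf 0|_B)$. If a finite set $S$ contains no base and $t>0$, then $x_t=\operatorname{cl}(x+t\mathbf 1_S)-t\mathbf 1$ satisfies
$$x_t|_S\ge x|_S,\qquad r(x_t)\le r(x)-t.\tag{4}$$
This proves (1) for nonbases. ∎

Whenever $x\wedge y$ exists, it equals $\min(x,y)$. Indeed, let $w=x\wedge y$ and $t=\min(x(e),y(e))-w(e)$. Then $e_w^t\le x,y$, so $t=0$.

**Example 2.4.** For real values, $\mathcal T(\omega)$ need not be a lattice. This is why Theorem A uses $\widehat{\mathcal T}$ and Theorem B uses semilattices. Over Puiseux series in $\tau$, take $\omega=-\operatorname{val}\det$ on the vectors
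$$(1,0,0),\ (1,0,1),\ (0,1,0),\ (0,1,1),\ (\tau^{a_k},\tau^{a_k},1),\qquad a_k=1-1/k,\ k\ge2.$$
By (2), $x=(1,1,0,0,a_2,a_3,\dots)$ and $y=(0,0,1,1,a_2,a_3,\dots)$ lie in $\mathcal T(\omega)$. But $\omega+\min(x,y)$ has supremum $1$, which is not attained.

## 3. Constructing ends

Now let $(L,r)$ be an abstract uniform semimodular semilattice satisfying (C) or (F). Note that $d(x,z)=0$ if and only if $z\le x$.

**Lemma 3.1.** The maps $\sigma_t$ extend to an action of $\Lambda$ by order automorphisms, written $x\mapsto x+t$. Moreover:

(a) $z\le x+d(x,z)$ for all $x,z$.

(b) $x<x+t$ for $t>0$.

(c) If $y=w\vee(y-\eta)$ with $\eta>0$, then $y=w$.

*Proof.* For $s,t>0$, (G) gives $Z_{s+t}(x)=\bigcup_{z\in Z_t(x)}Z_s(z)$. Since $\sigma_s$ preserves existing joins, $\sigma_s\sigma_t=\sigma_{s+t}$. Taking inverses gives the action.

(a) holds because $x\vee z\in Z_{d(x,z)}(x)$.

(b) If $x+t=x$, then (G) shows that $x$ is maximal. It is then the greatest element, so it is fixed by the action. By (a), every $y$ has a translate equal to $x$. Hence $L=\{x\}$, which was excluded.

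(c) If $w<y$, then (G) gives $u$ with $w\le u<y$ and $d(u,y)\le\eta$. By (a), $y-\eta\le u$. Hence $y=w\vee(y-\eta)\le u$, a contradiction. ∎

By (a), any two elements have a common lower bound.

**Lemma 3.2.** In case C the following hold.

(a) Every nonempty set bounded above has a join. For a directed such set $X$, we have $r(\bigvee X)=\sup r(X)$.

(b) If $v_1\ge v_2\ge\dots\ge u$, there is $v$ with $u\le v\le v_k$ for all $k$ and $r(v)=\lim r(v_k)$.

(c) $y=\bigvee_{\eta>0}(y-\eta)$ for every $y$.

*Proof.* (a) By adding finite joins, we may assume that $X$ is directed. Let $u$ be an upper bound, and choose an increasing sequence $x_k\in X$ with $r(x_k)\to s=\sup r(X)$. A maximal chain of $[x_1,u]$ through the $x_k$ contains an element $z$ of height $s$.

For $x\in X$, we have $d(z,x)\le d(x_k,x)\le s-r(x_k)\to0$, so $x\le z$. For any upper bound $v$ of $X$, we have $d(v,z)\le d(x_k,z)\to0$, so $z\le v$.

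(b) Use a maximal chain of $[u,v_1]$ through the $v_k$.

(c) Put $x=y-1$, so that $y=\bigvee Z_1(x)$. By (a) and (C), each $z\in Z_1(x)$ is a join of elements of $[x,z]$ of height less than $r(x)+1$. Each of these lies below $y-\eta$ for some $\eta>0$. ∎

For $\varepsilon\ge0$, call $z$ *$\varepsilon$-straight over $x$* if, for all $s\ge0$,
$$z\le x+s\ \Longrightarrow\ d(x,z)\le s+\varepsilon.$$
This property is unchanged when $z$ is replaced by $x\vee z$. Call $\varepsilon$ *admissible* if $\varepsilon>0$ in case C, and if $\varepsilon=0$ in case F. Straight elements replace covers in what follows.

**Lemma 3.3.**

(a) If $z$ is $\varepsilon$-straight over $x$, then it is $\varepsilon$-straight over every $y\ge x$.

(b) If $z\ge x$ is $0$-straight over $x$, then $[x,z]$ is totally ordered.

(c) If $x\le y$ and $\varepsilon$ is admissible, then $y$ is a join of elements of $[x,y]$ that are $\varepsilon$-straight over $x$. In case F, finitely many suffice.

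*Proof.* (a) We may assume $z\ge x$. Suppose $z\le y+s$ with $s\ge0$, and put $u=x\vee(z-s)$. Then $u\le y$, $u\le z$, and $z\le u+s\le x+d(x,u)+s$. Straightness gives
$$d(x,u)+d(u,z)=d(x,z)\le d(x,u)+s+\varepsilon.$$
Hence $d(y,z)\le d(u,z)\le s+\varepsilon$.

(b) For $y\in[x,z]$, take $s=d(y,z)$ in the argument above. Then $u\le y$ and $r(u)\ge r(y)$, so $y=x\vee(z-s)$. Elements of this form are pairwise comparable.

(c) Choose $N>0$ with $x'=y-N\le x$. Then $y$ is the join of a set $Z\subseteq Z_N(x')$ containing $x'$, and $Z$ may be taken finite in case F.

If $z\in Z$ is not $\varepsilon$-straight over $x'$, then $z\le x'+s$ for some $s<N-\varepsilon$. So there is one $\eta>0$ such that all these $z$ lie below $y-\eta$. In case C take $\eta=\varepsilon$, and in case F use finiteness.

Let $w$ be the join of the remaining elements of $Z$. Then $y=w\vee(y-\eta)$, so $y=w$ by Lemma 3.1(c). Replace each remaining $z$ by $x\vee z$ and apply (a). ∎

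**Lemma 3.4.** For all $x,y$, the minimum $\rho(x,y)=\min\{t\in\Lambda:y\le x+t\}$ exists.

*Proof.* The set is nonempty and upward closed. It omits every $a<-d(y,x)$, since then $x+a<y$. In case C it contains its infimum, by Lemma 3.2(c).

In case F, put $u=x+a$ for such an $a$. Write $u\vee y$ as a finite join of elements $z_i$ that are $0$-straight over $u$. Then $y\le u+s$ if and only if $s\ge\max_i d(u,z_i)$. ∎

The function $\rho$ is invariant under the action, and $\rho(x,y)\ge0$ when $x\le y$. Also
$$\rho\big(x,\textstyle\bigvee_i z_i\big)=\sup_i\rho(x,z_i),\qquad \rho(x,z)^+\le d(x,z).$$
The element $z$ is $\varepsilon$-straight over $x$ exactly when $d(x,z)\le\rho(x,z)^++\varepsilon$.

**Lemma 3.5.** We have $d(x+a,y+a)=d(x,y)$. Hence $\nu(a)=r(x+a)-r(x)$ is independent of $x$ and additive in $a$.

*Proof.* Put $d'(u,v)=d(u+a,v+a)$, so that $d'\ge\rho$. It suffices to prove $d'(x,y)\ge d(x,y)$ for $x\le y$, since we may then use $-a$ for the reverse inequality.

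In case F, Lemma 3.3(c) and (a) give a chain $x=u_0\le\dots\le u_m=y$ with each $u_i$ $0$-straight over $u_{i-1}$. On each step $d=\rho\le d'$. Add these inequalities.

In case C, fix $0<\theta<1$ and let
$$A=\{u\in[x,y]:d'(x,u)\ge\theta\, d(x,u)\}.$$
This set contains $x$, and by Lemma 3.2(a) it is closed under joins of nonempty chains. So it has a maximal element $u$.

Suppose $u<y$. Then $\rho(u,y)>0$. For every $\varepsilon>0$, Lemma 3.3(c) gives $z\in[u,y]$ that is $\varepsilon$-straight over $u$ and has $\rho(u,z)\ge\rho(u,y)/2$. For small $\varepsilon$,
$$\theta\, d(u,z)\le\theta(\rho(u,z)+\varepsilon)\le\rho(u,z)\le d'(u,z).$$
Then $u<z\in A$, a contradiction. So $y\in A$. Let $\theta\to1$. ∎

**Proposition 3.6.** Assume case C, or assume case F and that $\Lambda$ has countable cofinality. For all $x,y$ and admissible $\varepsilon$, there is a Busemann function $b$ with
$$b(y)-b(x)\ge\rho(x,y)-\varepsilon.$$

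*Proof.* Choose a cofinal sequence $0<N_1<N_2<\cdots$. Put $\varepsilon_k=2^{-k}\varepsilon$, which is $0$ in case F.

Start with $z_0=y$. By Lemma 3.3(c), we can choose $z_k\le z_{k-1}$ that is $\varepsilon_k$-straight over $z_{k-1}-N_k$ and satisfies $\rho(x,z_k)\ge\rho(x,z_{k-1})-\varepsilon_k$. By Lemma 3.3(a), $z_k$ is also $\varepsilon_k$-straight over $y-N_k$.

Define $b_k(u)=-\rho(u,z_k)$. These functions are order-preserving, satisfy $b_k(u+t)=b_k(u)+t$, and are nondecreasing in $k$. Moreover,
$$b_k(y)\ge0,\qquad b_k(x)\le\varepsilon-\rho(x,y),\qquad b_k(u)\le b_k(x)+\rho(x,u).$$
In particular, the sequence $b_k(u)$ is bounded.

Fix $u\in L$ and $s\in\Lambda$. For large $k$ we have $y-N_k+s\le u$. By Lemmas 3.5 and 3.3(a), $z_k+s$ is then $\varepsilon_k$-straight over $u$. Thus, for large $k$,
$$(s-b_k(u))^+\le d(u,z_k+s)\le(s-b_k(u))^++\varepsilon_k.\tag{5}$$

In case C, $b=\lim b_k$ exists. In case F, we claim that $b_k(u)$ is eventually constant. First, $b_k(x)=-\rho(x,y)$ for all $k$. Take a translate $x'\le u$ of $x$ and an upper bound $s$ for the numbers $b_k(u)$. By (5) at $x'$, the decreasing sequence $x'\vee(z_k+s)$ has eventually constant height, so it is eventually constant. Hence $u\vee(z_k+s)$ is eventually constant, and (5) at $u$ proves the claim. In case F, limits below mean eventual values.

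The limit $b$ is order-preserving, commutes with translations, and satisfies the required inequality. It remains to construct $b_u^t$.

Put $s=b(u)+t$ and $v_k=u\vee(z_k+s)$. This sequence decreases, and $r(v_k)\to r(u)+t$ by (5). Hence there is $v$ with $u\le v\le v_k$ for all $k$ and $r(v)=r(u)+t$. In case C this is Lemma 3.2(b), and in case F we take the eventual value of $v_k$.

We have $b(v_k)\ge b_k(z_k+s)=s$ and $v_k\le v+d(v,v_k)$. Passing to the limit gives $b(v)\ge s$. Finally, if $w\ge u$ and $b(w)\ge s$, then (5) gives
$$d(w,v)\le d(w,v_k)=d(w,z_k+s)\to0.$$
So $v\le w$, and $v=b_u^t$. ∎

*Proof of Theorem B(2).* Suppose $[x,y]$ is totally ordered. By Lemma 3.3(c), $y$ is $0$-straight over $x$, so $t=d(x,y)$ equals $\rho(x,y)$. Proposition 3.6 gives $b$ with $y\ge b_x^t$. These two elements have the same height, so they are equal. ∎

## 4. The valuated matroid on the ends

We need an elementary lemma.

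**Lemma 4.1.** Let $S$ be finite. Suppose $f:\Lambda^S\to\Lambda$ has, in each variable separately, the form $t\mapsto\max(\alpha,\beta+t)$ with $\alpha,\beta\in\Lambda\cup\{-\infty\}$. Then
$$f(c)=\max_{I\subseteq S}(w(I)+c(I))$$
for unique coefficients $w(I)\in\Lambda\cup\{-\infty\}$. If $f\le f'$ are two such functions, then $w\le w'$.

*Proof.* A function $g:\Lambda\to\Lambda$ has the stated form if and only if
$$g(t)=\max(g(p),\,g(q)+t-q)\qquad(p\le t\le q).\tag{6}$$
Necessity is immediate. Conversely, (6) makes $g(t)$ nondecreasing and $g(t)-t$ nonincreasing. If either is constant, we are done. Otherwise choose $p<q$ with $g(p)<g(q)$ and $g(p)-p>g(q)-q$. Then (6) forces $g(t)=g(p)$ for $t<p$, and $g(t)=g(q)+t-q$ for $t>q$. So the formula in (6) holds for all $t$.

Now write $f(c',t)=\max(\alpha(c'),\beta(c')+t)$. For fixed $c',c''$, the difference $f(c',t)-f(c'',t)$ is bounded independently of $t$. Hence each of $\alpha,\beta$ is either identically $-\infty$ or finite everywhere. When finite, $\alpha(c')$ is the eventual value of $f(c',t)$ as $t\to-\infty$, and $\beta(c')$ is the eventual value of $f(c',t)-t$ as $t\to+\infty$. So they inherit (6) in each variable. Induction on $|S|$ gives the representation.

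If $f\le f'$, take $c=N$ on $I$ and $c=-N$ elsewhere. This gives $w(I)\le\max_J(w'(J)-|I\triangle J|N)$. Large $N$ gives $w(I)\le w'(I)$, and uniqueness follows. ∎

Assume that $L$ satisfies (C), or (F) and (R). Fix $o\in L$, and let $E$ be the set of Busemann functions vanishing at $o$. Write $x(e)$ for $e(x)$, so that each $x\in L$ has a coordinate vector in $\Lambda^E$.

**Proposition 4.2.** There is a valuated matroid $\omega_L$ on $E$ such that the coordinate map is an isomorphism from $L$ onto $\widehat{\mathcal T}(\omega_L)$ in case C, and onto $\mathcal T(\omega_L)$ in case F. Under this isomorphism $r=h$.

*Proof.* **Step 1: the coordinates determine the order.** For finite $S\subseteq E$ and $c\in\Lambda^S$, put
$$x[c]=x\vee\bigvee_{e\in S}e_x^{(c(e)-x(e))^+}.$$
This is the least element above $x$ whose coordinates on $S$ are at least $c$. Raising one coordinate gives
$$r(x[e\mapsto s])=r(x)+(s-x(e))^+.\tag{7}$$

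We claim that, for $x\le y$,
$$y=\bigvee_{S\text{ finite}}x[y|_S],\tag{8}$$
and that in case F one member of this directed family already equals $y$. In case F, Lemma 3.3(b,c) and (R) express $y$ as a finite join of elements $e_x^t$, which proves the claim. In case C, the join $y'\le y$ has the same coordinates as $y$. Proposition 3.6 gives $\rho(y',y)\le0$, so $y'=y$.

Applying (8) with a common lower bound of two elements shows that the coordinate map is an order embedding.

**Step 2: finite rank.** By (7), applied after the other coordinates have been raised, the function $c\mapsto r(x[c])$ satisfies Lemma 4.1. So
$$r(x[c])=\max_{I\subseteq S}(w_x(I)+c(I)).\tag{9}$$
The coefficient $w_x(I)$ does not depend on $S\supseteq I$, as one sees by making the other coordinates very negative. Comparing coefficients, and using $(x+t)[c+t\mathbf 1]=x[c]+t$, gives
$$x\le y\Rightarrow w_x\le w_y,\qquad w_{x+t}(I)=w_x(I)+\nu(t)-|I|t.\tag{10}$$

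Let $x\le y$. Let $c\in\Lambda^E$ be obtained from the coordinate vector of $y$ by raising finitely many entries, and write $y[c]$ for the least element above $y$ with coordinates at least $c$. By (8), the directed family $x[c|_S]$ has join $y[c]$, and in case F it contains $y[c]$. By (9), and Lemma 3.2(a) in case C,
$$r(y[c])=\sup_{I\text{ finite}}(w_x(I)+c(I)).\tag{11}$$

By (10) and Lemma 3.1(a), the family $\mathcal I=\{I:w_x(I)>-\infty\}$ is independent of $x$. For $t>0$, (10) also gives
$$|I|t\le\nu(t)\qquad(I\in\mathcal I).$$
Taking $c=y=x$ in (11) shows $w_x(I)+x(I)\le r(x)$. Taking $c=y=x+t$ gives
$$\nu(t)=\sup_{I\in\mathcal I}\big(w_x(I)+x(I)-r(x)+|I|t\big),$$
and each term is at most $|I|t$.

The sizes $|I|$ are bounded. In case C this follows from $|I|t\le\nu(t)$. In case F, the supremum is attained at some $I_0$, and then $|I|t\le\nu(t)\le|I_0|t$ for all $I\in\mathcal I$. So $n=\max_{I\in\mathcal I}|I|$ exists, and $\nu(t)=nt$. Since $\nu(t)>0$ for $t>0$, we have $n\ge1$.

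For $|B|=n$, (10) now shows that $w_x(B)$ is monotone and translation invariant in $x$. It is therefore constant. Call it $\omega(B)=\omega_L(B)$, and define $h$ from $\omega$ as in §1.

Take $x=y-N$ in (11), with $N>0$. Since $w_{y-N}(I)=w_y(I)-(n-|I|)N$, the terms with $|I|<n$ are at most $r(y[c])-N$. They may therefore be omitted, and $r(y[c])=h(c)$. In particular $h(y)=r(y)$, and $h(y+t\mathbf 1_e)=r(y)+t$ for $t>0$. Hence
$$\sup_{B\ni e}(\omega+y)(B)=h(y)=r(y)\qquad(y\in L,\ e\in E).\tag{12}$$

**Step 3: the exchange axiom.** Let $S$ be a finite set containing a base, that is, an $n$-set with finite $\omega$-value. Let $c\in\Lambda^S$. By (9) and (10), $(o-N)[c]$ has height $h(c)$ for all large $N$. These elements decrease with $N$, so they are eventually equal to one element $\langle c\rangle$. Every element of $L$ lies above $o-N$ for large $N$. Hence $\langle c\rangle$ is the least element of $L$ with coordinates at least $c$ on $S$.

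Let $S=B$ be a base. We claim
$$\langle c\rangle(e)=\min_{f\in B}\big(c(f)+\omega(B)-\omega(B-f+e)\big).\tag{13}$$
For $e\in B$, this follows from $(\omega+\langle c\rangle)(B)\le r(\langle c\rangle)=(\omega+c)(B)$. For $e\notin B$, we have $\langle c\rangle[e\mapsto s]=\langle c,\,e\mapsto s\rangle$. Comparing heights for large $s$, using (7), gives (13).

Now take bases $B,B'$ and $e\in B\setminus B'$. Put $c(e)=0$ and $c=N$ on $B-e$, and let $x=\langle c\rangle$. Since $x\ge\langle x|_{B'}\rangle$, two applications of (13) give
$$0=x(e)\ge\min_{g\in B',\,f\in B}\big(c(f)+\omega(B)-\omega(B-f+g)+\omega(B')-\omega(B'-g+e)\big).$$
For large $N$, all terms with $f\ne e$ are positive. So some term with $f=e$ is nonpositive. For this term $B-e+g$ is a base, so $g\in B'\setminus B$. This is (EXC).

**Step 4: surjectivity.** Let $L'$ be $\widehat{\mathcal T}(\omega)$ in case C and $\mathcal T(\omega)$ in case F. By (12), $L\subseteq L'$. Let $u\in L'$. For every finite $S$ containing a base, comparing heights gives $\langle u|_S\rangle=\operatorname{cl}(u|_S)\le u$.

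In case F, take $S$ to be a base maximizing $\omega+u$. Then $u=\langle u|_S\rangle\in L$.

In case C, Lemma 3.1(a) applied to $L'$ gives $u\le o+t$ for some $t$. So the directed family $\langle u|_S\rangle$ has a join $y$ in $L$. We have $y\ge u$ and $r(y)=\sup_Sh(u|_S)=h(u)$. Hence $y=u$. ∎

## 5. Completeness and the two bijections

**Lemma 5.1.** Let $b,b'$ be Busemann functions and let $t\ge0$. Then
$$[x,b_x^t]=\{b_x^s:0\le s\le t\}.$$
Moreover, $b_x^t=(b')_x^t$ if and only if $b-b'$ is constant on $[x,x+t]$.

*Proof.* Since $b_x^t\le x+t$, we have $b(b_x^t)=b(x)+t$. Let $y\in[x,b_x^t]$ and $s=b(y)-b(x)$. Then $b_y^{t-s}=b_x^t$, so $r(y)=r(x)+s$. As $y\ge b_x^s$, we get $y=b_x^s$.

If $b_x^t=(b')_x^t$, it follows that $b_x^s=(b')_x^s$ for $0\le s\le t$. For $y\in[x,x+t]$, the number $b(y)-b(x)$ is the largest $s\in[0,t]$ with $b_x^s\le y$, and likewise for $b'$. So $b-b'$ is constant on this interval. Conversely, constancy gives $b_x^t\ge(b')_x^t$, and the heights are equal. ∎

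Let $L$ come from a valuated matroid as in §2, and let $o\in L$. For $e\ne f$, the element $e_o^t\vee f_o^t$ has height $h(o+t\mathbf 1_e+t\mathbf 1_f)$. This equals $r(o)+t$ exactly when $e\sim_tf$. Therefore
$$e\sim_tf\iff e_o^t=f_o^t\iff x(e)-x(f)\text{ is constant for }x\in[o,o+t].\tag{14}$$
So each $\sim_t$ is an equivalence relation. Every interval lies in a translate of some $[o,o+t]$, so the uniform structure is independent of $o$. By its definition, it is Hausdorff exactly when $\omega$ is simple.

*Proof of Theorems A and B(1).* Start with an abstract $L$, and take $\omega_L$ from Proposition 4.2. Formula (1) holds by Proposition 2.3. It shows that the equivalence class of $\omega_L$ depends only on the isomorphism class of $L$.

Distinct Busemann functions vanishing at $o$ differ on some $[o,o+t]$. So $\omega_L$ is simple, by (14).

Let $(b_i)$ be a Cauchy net of Busemann functions vanishing at $o$. By (14), its restriction to each interval is eventually constant. Let $b$ be the limit. It is order-preserving and commutes with translations. By Lemma 5.1, $(b_i)_x^t$ is eventually constant, and its eventual value has the defining properties of $b_x^t$. So $b$ is a Busemann function and $b_i\to b$. Thus $\omega_L$ is complete. This proves surjectivity in both theorems.

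Conversely, let $\omega$ be simple on $E_0$, and let $L$ be its semilattice. Replacing $\omega$ by $\omega+o$, we may assume $o=\mathbf 0$. By Proposition 2.3 and (14), the coordinates embed $E_0$ in the set $E$ of ends, compatibly with the relations $\sim_t$. Both $\omega$ and $\omega_L$ have the rank $n$ determined by $\nu(t)=nt$, and both satisfy (1). So $\omega_L$ restricts to $\omega$.

The subset $E_0$ is dense in $E$. Indeed, let $b\in E$ and $t>0$, and put $z=b_o^{2t}$. Then $z\not\le o+t$, so $z(e)>t$ for some $e\in E_0$. Hence $e_o^t\le z$, and Lemma 5.1 gives $e_o^t=b_o^t$.

Thus $\omega_L$ is the completion of $\omega$. If $\omega$ is complete, then $E_0=E$ and $\omega_L=\omega$. This proves injectivity. ∎

## 6. Uncountable cofinality

*Proof of Theorem B(3).* Suppose every countable subset of $\Lambda$ is bounded above.

Let $X$ be the set of finite sequences $p=((\ell_1,t_1),\dots,(\ell_k,t_k))$ with $0<t_i\le\ell_i$ in $\Lambda$, including the empty sequence $*$. Write $p\sqsubseteq q$ if $p$ is obtained by truncating $q$ and possibly lowering the last remaining $t_i$. Any two points have a greatest common lower bound $p\sqcap q$. Put
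$$|p|=\sum_it_i,\qquad\delta(p,q)=|p|+|q|-2|p\sqcap q|.$$
Then $(X,\delta)$ is the $\Lambda$-tree obtained from a point by repeatedly attaching, at every new point, a segment of every length $\ell>0$.

A $\sqsubseteq$-chain uses a single sequence $\ell_1,\ell_2,\dots$. Its depths $|p|$ are therefore bounded by any upper bound for the countably many sums $\ell_1+\dots+\ell_k$.

Define
$$L=\{(p,s)\in X\times\Lambda:s-|p|\in2\Lambda\},\qquad r(p,s)=s,$$
with $(p,s)\le(q,t)$ if and only if $\delta(p,q)\le t-s$. For any two elements, $\delta(p,q)+t-s\in2\Lambda$.

*Joins.* Suppose $(p,s)$ and $(q,t)$ are incomparable. Let $m$ be the point of the geodesic from $p$ to $q$ at distance $a=(\delta(p,q)+t-s)/2$ from $p$. Then $(m,s+a)$ is an upper bound. It is the least one, because for every $v\in X$ the point $m$ lies on the geodesic from $p$ to $v$ or on that from $q$ to $v$. The map $(p,s)\mapsto(p,-s)$ reverses the order, so $L$ is a lattice.

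*Axiom (S).* We have
$$d((p,s),(q,t))=\max\{0,\ t-s,\ (\delta(p,q)+t-s)/2\}.$$
This is nonincreasing in $(p,s)$ by the triangle inequality.

*Axiom (G).* If $(p,s)\le(q,t)$, walk from $p$ to $q$, and then out and back along a segment of length $(t-s-\delta(p,q))/2$. Give each position the height $s$ plus the distance walked.

*Axioms (U) and (F).* The element $(p,s+2t)$ is an upper bound of $Z_t(p,s)$. It is the join of $(q_1,s+t)$ and $(q_2,s+t)$, where $q_1,q_2$ lie at distance $t$ from $p$ on two different segments attached at $p$. So $\sigma_t(p,s)=(p,s+2t)$.

Suppose $b$ were a Busemann function. Put $o=(*,0)$ and $b_o^t=(p_t,t)$. Then $|p_t|\le t$ and $b_o^t\le o+(t+|p_t|)/2$. Applying $b$ gives $|p_t|=t$. For $s\le t$, the inequality $\delta(p_s,p_t)\le t-s$ then forces $p_s\sqsubseteq p_t$. This is a chain of unbounded depth, a contradiction. ∎

## 7. The order determines the valuated matroid

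Recall that distinct elements $e,f$ of a matroid lie in the same connected component exactly when there is a base $B$ with $f\in B$ and $e\notin B$ such that $B-f+e$ is a base. Also, any two bases are connected by a finite sequence of such exchanges.

Take exchanges $f\to e$ and $f'\to e'$ of a base $B$ in different components. Apply (EXC) to the pair $B,\ B-f-f'+e+e'$ and to the pair $B-f+e,\ B-f'+e'$. The two inequalities show that $\omega(B)-\omega(B-f+e)$ is unchanged by the other exchange. Hence $\omega(B)=\sum_i\omega_i(B\cap E_i)$ over the components $E_i$, and $\widehat{\mathcal T}(\omega)=\prod_i\widehat{\mathcal T}(\omega_i)$.

*Proof of Theorem C.* For the "if" direction, multiply the coordinates in $E_i$ by $\lambda_i$. For the converse, let $\varphi:L\to L'$ be a poset isomorphism, where $L=\widehat{\mathcal T}(\omega)$ and $L'=\widehat{\mathcal T}(\omega')$.

**The order determines the ground set.** Call $R\subseteq L$ an *$x$-ray* if it is a chain with least element $x$, has no upper bound, and contains $[x,z]$ for every $z\in R$. By Lemma 5.1 and (14), the sets $R_x(e)=\{e_x^t:t\ge0\}$ are distinct $x$-rays.

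Every $x$-ray $R$ is of this form. For each positive integer $k$, some $z\in R$ satisfies $z\not\le x+k$. Hence $(e_k)_x^k\in R$ for some $e_k\in E$. Since $R$ has at most one element of each height, $(e_l)_x^k=(e_k)_x^k$ for $l\ge k$. By (14) and completeness, $e_k$ converges to some $e$. Then $R_x(e)\subseteq R$, and comparing heights gives equality.

So, for each $x$, the map $\varphi$ induces a bijection of ground sets. For $x\le y$ we have $R_y(e)=\{y\vee z:z\in R_x(e)\}$, so this bijection is independent of $x$. Use it to identify the two ground sets.

**The map acts coordinatewise.** Since meets are coordinatewise minima,
$$x(e)\le y(e)\iff R_{x\wedge y}(e)\cap[x\wedge y,x]=\{x\wedge y\}.$$
The right side is preserved by $\varphi$ and its inverse. Each coordinate takes all real values, so there are increasing bijections $g_e:\mathbb R\to\mathbb R$ with $\varphi(x)(e)=g_e(x(e))$.

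By Lemma 2.2 and (4), a finite set $S$ contains a base if and only if $\{y:y|_S\ge x|_S\}$ has a least element for every $x$. Hence $\omega$ and $\omega'$ have the same bases. Also, for a base $B$ and $c\in\mathbb R^B$, the map $\varphi$ sends $\operatorname{cl}(c)$ to the closure of $(g_f(c(f)))_{f\in B}$ in $L'$.

Suppose $B-f+e$ is a base. Apply (2) on both sides, with $c(f)=t$ and the other entries of $c$ very large. We obtain
$$g_e(t+a)=g_f(t)+a'\qquad(t\in\mathbb R),\tag{15}$$
where $a=\omega(B)-\omega(B-f+e)$ and $a'=\omega'(B)-\omega'(B-f+e)$.

**Recovering the values.** By (15), the functions $g_e$ within one component differ only by translations of the argument and the value. Translating the coordinates of $L$ and $L'$ replaces $\omega,\omega'$ by equivalent valuated matroids. We may therefore assume that $g_e=g_i$ for all $e\in E_i$. For these new valuated matroids, (15) reads
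$$g_i(t+a)=g_i(t)+a'$$
for every exchange in $E_i$.

If $a=0$, then $a'=0$. If $a\ne0$, iteration and monotonicity give
$$a'/a=\lim_{t\to\infty}g_i(t)/t>0.$$
So there is $\lambda_i>0$ with $a'=\lambda_ia$ for every exchange in $E_i$. The function $\omega'-\bigoplus_i\lambda_i\omega_i$ is unchanged by exchanges, hence constant on the bases. This proves the first assertion.

For the second assertion, the function $g_1(t)-\lambda_1t$ is continuous and has every exchange difference $a$ as a period. Cross-ratios are invariant under equivalence and are sums of two exchange differences, so they are periods too. Two periods with irrational quotient force a continuous function to be constant. Thus $g_1$ is affine, as required. ∎
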